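\documentclass[10pt,a4paper]{amsart}
\usepackage{hyperref}
\usepackage{mathrsfs}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage[all]{xy}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\title[Detection for connective $KO$-theory]{On detection for the connective $KO$-theory of elementary abelian $2$-groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{nota}[thm]{Notation}

\newcommand{\zed}{\mathbb{Z}}
\newcommand{\field}{\mathbb{F}}
\newcommand{\cala}{\mathcal{A}}
\newcommand{\cx}{\mathscr{C}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Img}{\operatorname{Im}}

\begin{document}

\begin{abstract}
A short proof is given of Powell's theorem that the cohomology of an elementary abelian $2$-group with respect to any connective cover of $KO$ is detected by periodic $KO$-theory together with ordinary cohomology. The argument is an induction on the rank, using the transfer $B\zed/2\rightarrow S^0$, and requires no prior calculation of the real or complex $K$-theory of these groups.
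\end{abstract}

\maketitle

\section{Introduction}

Let $V$ be an elementary abelian $2$-group of finite rank and let $KO\langle m\rangle$ be the $(m-1)$-connected cover of $KO$, where $KO_m\neq 0$. Powell \cite[Theorem 9.1]{powell} proved that the covering map and the projection to the bottom Postnikov layer induce a monomorphism
\[
KO\langle m\rangle^*(BV)\hookrightarrow KO^*(BV)\oplus H^{*+m}(BV;KO_m).
\]
This {\em detection} theorem extends a result of Bruner and Greenlees \cite{bg2} for $ko=KO\langle 0\rangle$. The purpose of this paper is to give a direct proof (Theorem \ref{thm:main}); the explicit description of the functors $V\mapsto KO\langle m\rangle^*(BV)$ is then recovered as a consequence (Corollary \ref{cor:structure}).

The proof in \cite{powell} compares upper and lower bounds for the image of $KO\langle m\rangle^*(BV)$ in $KO^*(BV)$. It uses the structure of $ku^*(BV)$ and of $KO^*(BV)$, composition factors of functors, the syzygies of $H^*(B\zed/2)$ over the subalgebra $\cala(1)$ of the Steenrod algebra, two homology calculations in all ranks, and an $\eta$-Bockstein argument. Ricka \cite{ricka} has given another approach to $ko^*(BV)$, through $K$-theory with reality and the equivariant Steenrod algebra.

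None of this is needed here. The external inputs to Theorem \ref{thm:main} are Bott periodicity, the product and the primary $k$-invariants of $KO$, and the Steenrod operations on a stunted projective space.

Detection follows formally once every class annihilated by the primary $k$-invariant is known to lift to the connective cover (Section \ref{sect:abstract}). The lifts are constructed using the cofibre sequence
\[
S^{-1}\rightarrow R\rightarrow P=\Sigma^\infty B\zed/2
\]
associated to the transfer. The cohomology of $P^{\wedge r}\wedge R$ is $\cala(1)$-free for $r\geq 1$, so the $k$-invariants act on it as an exact complex (Sections \ref{sect:background} and \ref{sect:transfer}). One morphism of cofibre sequences then carries the lifting property from $P^{\wedge r}$ to $P^{\wedge (r+1)}$. The same construction for $r=0$ gives three classes on $P$, whose products start the induction (Section \ref{sect:rank_one}).

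The ingredients have the following origins. The formalism of detection is Powell's, and the exact complex goes back to Toda \cite{toda}. The use of $R$ in $ko$-theory is due to Mahowald (see \cite{hill} for an account and \cite{ldma} for the algebra). The reduction of tensor powers of $H^*(P)$ to the rank one case stems from work of Ossa \cite{ossa}, Stolz and Yu \cite{yu}; see Bruner \cite{bruner_idem}, where the freeness statement appears. The closest precedents for the inductive step are Bruner's analysis of the spectra $ku\wedge BV$ and $ko\wedge BV$ by Adams covers \cite{bruner_covers} and Powell's algebraic {\em d\'ecalage} \cite[Proposition 6.1]{powell}. The point of this paper is that this {\em d\'ecalage} is induced by a cofibre sequence of spectra, hence preserves lifts, so that no counting is required. Apart from the classical facts listed above, everything used for Theorem \ref{thm:main} is proved below.

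\section{Abstract detection and lifting}
\label{sect:abstract}

Write $[X,Y]^d=[X,\Sigma^dY]$ for morphisms in the stable homotopy category. As in \cite[Section 2]{powell}, let $(E_n)_{n\in\zed}$ be a tower, with cofibre sequences
\[
E_{n+1}\xrightarrow{e_{n+1}}E_n\xrightarrow{c_n}C_n\xrightarrow{\delta_n}\Sigma E_{n+1}
\]
and morphisms $f_n:E_n\rightarrow F$ such that $f_ne_{n+1}=f_{n+1}$. Suspensions of morphisms are omitted from the notation. The primary $k$-invariants $\theta_n:=c_{n+1}\delta_n$ give, for each spectrum $X$, a cochain complex
\[
\cx(X):\qquad \ldots\rightarrow[X,C_{n-1}]^{*-1}\xrightarrow{\theta_{n-1}}[X,C_n]^*\xrightarrow{\theta_n}[X,C_{n+1}]^{*+1}\rightarrow\ldots,
\]
to which the terms {\em cycle} and {\em boundary} refer.

\begin{defn}
Let $X$ be a spectrum.
\begin{enumerate}
\item {\em Detection of level $n$} holds for $X$ if $(f_n,c_n):[X,E_n]^*\rightarrow[X,F]^*\oplus[X,C_n]^*$ is injective.
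\item A class in $[X,C_n]^*$ {\em lifts} if it lies in $\Img(c_n)=\Ker(\delta_n)$.
\item $X$ has the {\em lifting property} if every cycle of $\cx(X)$ lifts.
\end{enumerate}
\end{defn}

The lifting property is preserved by suspension, desuspension and finite wedges. Its relation to detection is as follows (cf. \cite[Section 2]{powell}).

\begin{lem}
\label{lem:detect}
Suppose that $X$ has the lifting property and that, for each $d$, the map $f_n:[X,E_n]^d\rightarrow[X,F]^d$ is injective for $n\ll0$. Then detection holds for $X$ at every level.
\end{lem}

\begin{proof}
Fix $d$ and use increasing induction on $n$, the case $n\ll 0$ being given. Let $x\in[X,E_n]^d$ be killed by $f_n$ and $c_n$. Then $e_nx$ is killed by $f_{n-1}$ and $c_{n-1}$, so is zero. Thus $x=\delta_{n-1}y$ for some $y$, and $\theta_{n-1}y=c_nx=0$. The cycle $y$ lifts, whence $x=\delta_{n-1}y=0$.
\end{proof}

Lifts will be produced by the next result, an elementary form of the geometric boundary argument of \cite{jmwz}.

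\begin{lem}
\label{lem:lift}
Let $X\xrightarrow{i}Y\xrightarrow{p}Z$ be a cofibre sequence such that $X$ has the lifting property and $p^*:\cx(Z)\rightarrow\cx(Y)$ is injective. If $z\in\cx(Z)$ is such that $p^*z$ is a boundary, then $z$ lifts.
\end{lem}

\begin{proof}
After suspending or desuspending, one has $z:Z\rightarrow\Sigma C_{n+1}$ and $zp=\theta_ny$ for some $y:Y\rightarrow C_n$. Since $\theta_nyi=zpi=0$, the class $yi$ is a cycle, so $yi=c_nx$ for some $x:X\rightarrow E_n$. Complete $(x,y)$ to a morphism of cofibre sequences:
\[
\xymatrix{
X\ar[r]^i\ar[d]_x&Y\ar[r]^p\ar[d]_y&Z\ar@{-->}[d]^w\\
E_n\ar[r]_{c_n}&C_n\ar[r]_(.4){\delta_n}&\Sigma E_{n+1}.
}
\]
Then $c_{n+1}wp=\theta_ny=zp$, and the injectivity of $p^*$ gives $z=c_{n+1}w$.
\end{proof}

\section{Background on the Postnikov tower of $KO$}
\label{sect:background}

Cohomology is reduced, with coefficients in $\field=\zed/2$ unless others are indicated. Reduction mod $2$ is denoted by $\rho$. The coefficient ring of $KO$ is
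\[
KO_*=\zed[\eta,\alpha,\beta^{\pm1}]/(2\eta,\eta^3,\eta\alpha,\alpha^2-4\beta),\qquad|\eta|=1,\ |\alpha|=4,\ |\beta|=8.
\]

\begin{nota}
Let $\nu(4k),\ldots,\nu(4k+3)$ be $8k,\ 8k+1,\ 8k+2,\ 8k+4$ respectively, so that $\nu$ enumerates the degrees in which $KO_*$ is non-zero. From now on,
\[
F=KO,\qquad E_n=KO\langle\nu(n)\rangle,\qquad C_n=\Sigma^{\nu(n)}H(KO_{\nu(n)}).
\]
Every connective cover of $KO$ is one of the $E_n$; this is the tower written $KO\{n\}$ in \cite{powell}.
\end{nota}

Thus $\cx(X)=\bigoplus_m H^*(X;KO_m)$. The differential commutes with $\beta$ and is described mod $2$ by the classical $k$-invariants (see \cite{stong} or \cite[Section A.5]{bg2}):
\begin{equation}
\label{eqn:k}
\theta_0=Sq^2\rho,\qquad\theta_1=Sq^2,\qquad\rho\theta_2=Sq^1Sq^2,\qquad\rho\theta_3=Sq^2Sq^1Sq^2\rho.
\end{equation}

\begin{lem}
\label{lem:basic}
\
\begin{enumerate}
\item Spheres have the lifting property.
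\item If $X$ is connective, $f_n:[X,E_n]^d\rightarrow KO^d(X)$ is bijective for $\nu(n)+d\leq0$.
\item For a space $B$, the classes which lift form a $KO_*$-subalgebra of $H^*(B_+;KO_*)$.
\end{enumerate}
\end{lem}

\begin{proof}
Statement (1) holds since $c_n$ is surjective on homotopy groups, and (2) since the cofibre of $f_n$ has homotopy only in degrees less than $\nu(n)$.

For (3), the constants lift by (1). By connectivity, the product of $KO$ lifts to pairings $KO\langle l\rangle\wedge KO\langle m\rangle\rightarrow KO\langle l+m\rangle$. These cover the cup product on the bottom layers, because a morphism from the source to $\Sigma^{l+m}H(KO_{l+m})$ is determined by its effect on $\pi_{l+m}$.
\end{proof}

Let $\cala(0)\subset\cala(1)$ be the sub-Hopf algebras of the Steenrod algebra generated by $a:=Sq^1$ and by $a$ and $b:=Sq^2$ respectively. One has $a^2=0$ and $b^2=aba$, and $\cala(1)$ has basis
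\[
1,\quad a,\quad b,\quad ab,\quad ba,\quad aba,\quad bab,\quad\omega:=abab=baba.
\]

\begin{lem}
\label{lem:exact}
Let $X$ be a spectrum such that $2H^*(X;\zed)=0$.
\begin{enumerate}
\item $H^*(X)$ is $\cala(0)$-free and $\rho$ maps $H^*(X;\zed)$ isomorphically onto $\Ker(a)$.
\item (Cf. \cite{toda}.) If $H^*(X)$ is $\cala(1)$-free, then $\cx(X)$ is exact.
\end{enumerate}
\end{lem}

\begin{proof}
By hypothesis, $\rho$ is injective and the integral Bockstein is surjective. Their composite is $a$, so $\Ker(a)=\Img(\rho)=\Img(a)$, which proves (1).

Set $M=H^*(X)$. By (1) and equation (\ref{eqn:k}), $\cx(X)$ is the periodic complex
\[
\ldots\rightarrow\Ker(a)\xrightarrow{b}M\xrightarrow{b}M\xrightarrow{ab}\Ker(a)\xrightarrow{bab}\Ker(a)\xrightarrow{b}\ldots.
\]
This construction commutes with direct sums in $M$, so it suffices to treat $M=\cala(1)$. Here $\Ker(a)$ has basis $a,ab,aba,\omega$, and left multiplication gives:
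\[
\begin{array}{|l||l|l|}
\hline
\text{map}&\text{basis of kernel}&\text{basis of image}\\
\hline\hline
b\text{ on }\Ker(a)&\omega&ba,\ bab,\ \omega\\
b\text{ on }M&ba,\ bab,\ \omega&b,\ ba,\ aba,\ bab,\ \omega\\
ab\text{ on }M&b,\ ba,\ aba,\ bab,\ \omega&ab,\ aba,\ \omega\\
bab\text{ on }\Ker(a)&ab,\ aba,\ \omega&\omega\\
\hline
\end{array}
\]
Reading cyclically, each image is the next kernel.
\end{proof}

\section{Cohomology of the fibre of the transfer}
\label{sect:transfer}

\begin{nota}
Let $P=\Sigma^\infty\mathbb{R}P^\infty$ and $P_+=\Sigma^\infty\mathbb{R}P^\infty_+\simeq P\vee S^0$. Write $H^*(P_+)=\field[u]$ and $H^*(P_+;\zed)=\zed[t]/(2t)$, where $|u|=1$ and $\rho t=u^2$.
\end{nota}

The cellular chain complex of $P$ is a direct sum of complexes $\zed\xrightarrow{2}\zed$, on which multiplication by $2$ is null-homotopic. This persists after tensoring with any complex, so that
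\begin{equation}
\label{eqn:two}
2H^*(P\wedge W;\zed)=0\quad\text{for every spectrum }W.
\end{equation}

Let $T=\mathbb{R}P_{-1}^\infty$ be the Thom spectrum of the negative of the tautological line bundle. Its cohomology has basis $\{u^j\mid j\geq-1\}$, with $Sq^iu^j=\binom{j}{i}u^{i+j}$, and collapsing the bottom cell gives a cofibre sequence $S^{-1}\rightarrow T\rightarrow P_+$ which realizes the inclusion of $\field[u]$.

Define $R$ to be the fibre of the composite $T\rightarrow P_+\rightarrow S^0$. The octahedral axiom provides a cofibre sequence
\begin{equation}
\label{eqn:cofibre}
S^{-1}\rightarrow R\xrightarrow{p}P.
\end{equation}
(Its connecting morphism is the Kahn--Priddy transfer, although this identification is not used.) The module $H^*(R)$ is the quotient of $H^*(T)$ by the span of $u^0$. It has basis $u^{-1},u,u^2,\ldots$, and $p^*u^j=u^j$ for $j\geq1$.

\begin{prop}
\label{prop:R}
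\
\begin{enumerate}
\item For $r\geq0$, the morphism $(1\wedge p)^*:\cx(P^{\wedge r}\wedge P)\rightarrow\cx(P^{\wedge r}\wedge R)$ is injective.
\item For $r\geq1$, the complex $\cx(P^{\wedge r}\wedge R)$ is exact.
\end{enumerate}
\end{prop}

\begin{proof}
The morphism $(1\wedge p)^*$ is injective in mod $2$ cohomology, by the K\"unneth theorem. It is therefore injective in integral cohomology, since $\rho$ is injective for $P^{\wedge r}\wedge P$, by (\ref{eqn:two}).

For the second statement, by (\ref{eqn:two}) and Lemma \ref{lem:exact}, the module $M=H^*(P^{\wedge r})$ is $\cala(0)$-free and it suffices to show that $H^*(R)\otimes M$ is $\cala(1)$-free. The basis of $H^*(R)$ is partitioned into the blocks
\[
u^{4k-1}\stackrel{b}{\longmapsto}u^{4k+1}\stackrel{a}{\longmapsto}u^{4k+2}\stackrel{b}{\longmapsto}u^{4k+4},\qquad k\geq0.
\]
The only other non-zero values of $a$ or $b$ on this basis are $au^{4k-1}=u^{4k}$, for $k\geq1$, which lies in the preceding block. Hence the blocks define an exhaustive increasing filtration of $H^*(R)$ by submodules, whose quotients are suspensions of $\cala(1)\otimes_{\cala(0)}\field$, the module with basis $1,b,ab,bab$. The usual untwisting isomorphism for Hopf algebras gives
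\[
(\cala(1)\otimes_{\cala(0)}\field)\otimes M\cong\cala(1)\otimes_{\cala(0)}M,
\]
which is free. The induced filtration of $H^*(R)\otimes M$ thus has free quotients, so it splits and the module is free.
\end{proof}

\section{Lifting for $B\zed/2$}
\label{sect:rank_one}

\begin{prop}
\label{prop:P}
The spectrum $P$ has the lifting property.
\end{prop}

\begin{proof}
By (\ref{eqn:cofibre}), $u^{-1}$ is the reduction of a class $\iota\in H^{-1}(R;\zed)\cong\zed$, and $p^*$ is an isomorphism in positive degrees, with any coefficients. In particular, $\rho$ is injective on $H^j(R;\zed)$ for $j>0$. The operations $b$, $ab$, $bab$ send $u^{-1}$ to $u$, $u^2$, $u^4$ respectively, so (\ref{eqn:k}) gives
\[
\theta_0(\iota)=p^*(\eta u),\qquad\theta_2(\eta^2u^{-1})=p^*(\alpha t),\qquad\theta_3(\alpha\iota)=p^*(\beta t^2).
\]
Lemma \ref{lem:lift} applies to (\ref{eqn:cofibre}), by Lemma \ref{lem:basic}(1) and Proposition \ref{prop:R}(1). It shows that $\eta u$, $\alpha t$ and $\beta t^2$ lift.

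By Lemma \ref{lem:basic}(3), it remains to check that each cycle of $\cx(P)$ belongs to the $KO_*$-subalgebra of $H^*(P_+;KO_*)$ generated by $\eta u$, $\alpha t$ and $t^2$. Now $Sq^2u^j=0$ if and only if $j\equiv0,1\bmod4$, and $Sq^1Sq^2u^j=0$ if and only if $j\equiv0,1,2\bmod4$. Hence, up to a power of $\beta$, each non-zero homogeneous cycle occurs in the following table, for some $k\geq0$:
\[
\begin{array}{|l||l|}
\hline
n&\text{classes}\\
\hline\hline
0&t^{2k}\\
1&\eta t^{2k},\quad(\eta u)t^{2k}\\
2&\eta^2t^{2k},\quad\eta(\eta u)t^{2k},\quad(\eta u)^2t^{2k}\\
3&\alpha t^{2k},\quad(\alpha t)t^{2k}\\
\hline
\end{array}
\]
All of these lie in the subalgebra.
\end{proof}

\section{Detection for $KO\langle m\rangle$}
\label{sect:main}

\begin{thm}
\label{thm:main}
For every elementary abelian $2$-group $V$ of finite rank, detection holds for $\Sigma^\infty BV$ at every level of the Postnikov tower of $KO$. That is, for each $m\in\zed$ such that $KO_m\neq0$, the natural morphism
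\[
KO\langle m\rangle^*(BV)\rightarrow KO^*(BV)\oplus H^{*+m}(BV;KO_m)
\]
is injective.
\end{thm}

\begin{proof}
The spectrum $P$ has the lifting property, by Proposition \ref{prop:P}. Suppose that $P^{\wedge r}$ has it, where $r\geq1$, and smash with (\ref{eqn:cofibre}) to obtain the cofibre sequence
\begin{equation}
\label{eqn:step}
\Sigma^{-1}P^{\wedge r}\rightarrow P^{\wedge r}\wedge R\xrightarrow{1\wedge p}P^{\wedge(r+1)}.
\end{equation}
By Proposition \ref{prop:R}, $(1\wedge p)^*$ is injective and sends every cycle to a boundary. Hence $P^{\wedge(r+1)}$ has the lifting property, by Lemma \ref{lem:lift}.

If $V$ has rank $q$, then $BV\simeq(\mathbb{R}P^\infty)^{\times q}$, and the projections onto smash products give the stable splitting
\begin{equation}
\label{eqn:split}
\Sigma^\infty BV\simeq\bigvee_{\emptyset\neq S\subset\{1,\ldots,q\}}P^{\wedge|S|}.
\end{equation}
Thus $\Sigma^\infty BV$ has the lifting property. Lemmas \ref{lem:detect} and \ref{lem:basic}(2) complete the proof.
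\end{proof}

The description of these functors in \cite[Corollary 9.2]{powell} can now be deduced; this is the only place where $KO^*(BV)$ has to be known.

\begin{nota}
Let $I$ be the augmentation ideal of $RO(V)\otimes\zed_2$, where $\zed_2$ denotes the $2$-adic integers, and put $I^j=I$ for $j\leq0$. Write $\Phi_n^d(X)$ for the image of $f_n:[X,E_n]^d\rightarrow KO^d(X)$.
\end{nota}

All irreducible representations of $V$ are real, so $KO_V^*(\mathrm{pt})=RO(V)\otimes KO^*$. The Atiyah--Segal theorem \cite{as} identifies $KO^*(BV_+)$ with the completion of this ring at the augmentation ideal. This gives a natural isomorphism $KO^d(BV)\cong I\otimes KO_{-d}$.

\begin{cor}
\label{cor:structure}
For $n\in\zed$, there is a short exact sequence, natural in $V$,
\[
0\rightarrow\Img(\theta_{n-1})\rightarrow KO\langle\nu(n)\rangle^*(BV)\rightarrow\Phi_n^*(BV)\rightarrow0.
\]
It is the pullback of $0\rightarrow\Img(\theta_{n-1})\rightarrow\Ker(\theta_n)\rightarrow H^n\cx(BV)\rightarrow0$ along a natural surjection $\Phi_n^*\twoheadrightarrow\Phi_n^*/\Phi_{n+1}^*\cong H^n\cx(BV)$.

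For $d=-\nu(s)$, the group $\Phi_n^d(BV)$ is the image of $I^{n-s}\otimes KO_{-d}$ in $I\otimes KO_{-d}$; in the remaining degrees it is zero.
\end{cor}

\begin{proof}
Let $X$ be $\Sigma^\infty BV$ or $P^{\wedge r}$, with $r\geq 1$, and set $G=[X,E_n]^*$, $K=\Ker(f_n)$ and $L=\Ker(c_n)=\Img(e_{n+1})$. Detection of level $n-1$ gives $K=\Ker(e_n)=\Img(\delta_{n-1})$, and detection of level $n$ gives $K\cap L=0$. Thus $c_n$ identifies $K$ with $\Img(\theta_{n-1})$ and, by the lifting property, $G/L$ with $\Ker(\theta_n)$. Moreover, $G$ is the pullback of $G/K$ and $G/L$ over
\begin{equation}
\label{eqn:graded}
\Phi_n^*(X)/\Phi_{n+1}^*(X)\cong G/(K+L)\cong H^n\cx(X).
\end{equation}
This proves the statements on the exact sequence.

By (\ref{eqn:k}), $H^n\cx(P)$ has the following basis, where $k\geq0$:
\[
\begin{array}{|l||l|l|l|l|}
\hline
n&0&1&2&3\\
\hline\hline
\text{classes}&t^{2k+2}&\eta u^{4k+1}&\eta^2u,\ \ \eta^2u^{4k+2}&\alpha t,\ \ \alpha t^{2k+2}\\
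\text{degrees}&4k+4&4k&-1,\ \ 4k&-2,\ \ 4k\\
\hline
\end{array}
\]
By Proposition \ref{prop:R}, the sequence (\ref{eqn:step}) induces a short exact sequence of complexes with exact middle term. The connecting morphisms give degree-preserving isomorphisms $H^n\cx(P^{\wedge r})\cong H^{n-r+1}\cx(P)$. Fix $d=-\nu(s)$. The table, periodicity and (\ref{eqn:graded}) show that $\Phi_n^d(P^{\wedge r})/\Phi_{n+1}^d(P^{\wedge r})$ has order two if $n-s=r$, or if $n-s>r$ and $KO_{-d}\cong\zed$, and is zero otherwise.

Let $\lambda_1,\ldots,\lambda_q$ be the coordinate characters of $V$, and put $x_i=\lambda_i-1$ and $x_S=\prod_{i\in S}x_i$. The $x_S$, for $S\neq\emptyset$, form a $\zed_2$-basis of $I$, and $x_S$ is pulled back from the summand of (\ref{eqn:split}) indexed by $S$. This summand therefore contributes $\zed_2x_S\otimes KO_{-d}$ to $KO^d(BV)$. A subgroup of finite index in $\zed_2$ or $\zed/2$ is determined by its index, and $\Phi_n^d$ is the whole group for $n\ll0$. It follows that
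\[
\Phi_n^d(BV)=\bigoplus_{S\neq\emptyset}2^{\max(n-s-|S|,\,0)}\big(\zed_2x_S\otimes KO_{-d}\big).
\]
Finally, $x_i^2=-2x_i$, so that $I^j=\bigoplus_{S\neq\emptyset}2^{\max(j-|S|,\,0)}\zed_2x_S$, which gives the result.
\end{proof}

\end{document}
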